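\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[bookmarks=false]{hyperref}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\N}{\mathbf{N}^{n+1}}
\newcommand{\Sn}{\mathbb{S}^n}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\begin{abstract}
We study the locally constrained flow of Hu and Li in a rotationally symmetric space with warping function $\phi$, and give short proofs of two theorems of Pan and Yang by taking $1/\phi$ as the unknown. First, every graphical solution exists for all time and converges exponentially to a slice. Our proof uses only $\phi,\phi'>0$, so the hypothesis $(\phi')^2-\phi\phi''\geq0$ can be dropped. Second, in a static space the flow preserves static convexity near a slice. Here an explicit $C^0$ condition replaces closeness in $C^1$. The weighted geometric inequalities follow under the same condition.
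\end{abstract}

\title[The weighted volume preserving flow]{Short proofs of convergence and static convexity for a weighted volume preserving flow in rotationally symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

Let $n\geq1$, let $\sigma$ be the round metric of $\Sn$, and give $\N=[r_0,\bar r)\times\Sn$ the metric
\begin{equation}\label{eq-metric}
\bar g=dr^2+\phi^2(r)\sigma,\qquad \phi\text{ smooth},\quad\phi>0,\quad\phi'>0.
\end{equation}
This paper concerns embeddings $X(\cdot,t):\Sn\to\N$ which move by
\begin{equation}\label{flow}
\left\{\begin{aligned}
\partial_tX&=\Big(n-\frac{uH}{\phi'}\Big)\nu,\\
X(\cdot,0)&=X_0.
\end{aligned}\right.
\end{equation}
Here $\nu$, $H$ and $u=\langle\phi\partial_r,\nu\rangle$ are the outward unit normal, the mean curvature and the support function of $M_t=X(\Sn,t)$.

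We write $S(r)=\{r\}\times\Sn$ for a slice and put $B(r)=[r_0,r]\times\Sn$. By a \emph{graphical} hypersurface we mean the graph $M$ of a smooth function $r(\theta)$ on $\Sn$. With $\Omega$ the region between $S(r_0)$ and $M$, set
\[
V_\phi^\alpha(\Omega)=\int_\Omega(\phi')^\alpha\,d\mathrm{vol},\qquad
A_{0,\phi}(M)=\int_M\phi'\,d\mu,\qquad
A_{1,\phi}(M)=\int_M\phi'H\,d\mu.
\]
The quantity $V_\phi=V_\phi^1$ is the weighted volume. Our first result is the convergence theorem of Pan and Yang \cite[Theorem 1.4]{PY}, without their hypothesis $(\phi')^2-\phi\phi''\geq0$.

\begin{thm}\label{thm-main}
Let $\N$ carry the metric \eqref{eq-metric} and let $M_0=X_0(\Sn)$ be graphical. Then \eqref{flow} has a unique smooth solution, which is defined and graphical for all $t\geq0$. As $t\to\infty$, $M_t$ converges exponentially in every $C^k$ norm to the slice $S(r_\infty)$ with $V_\phi(B(r_\infty))=V_\phi(\Omega_0)$.
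\end{thm}

The model for \eqref{flow} is the flow with speed $n\phi'-uH$, studied by Guan and Li \cite{GL} in space forms and by Guan, Li and Wang \cite{GLW} in warped products with $(\phi')^2-\phi\phi''\geq0$. For that flow V\'etois \cite{V} found examples in which this inequality fails and the gradient blows up. Hu and Li \cite{HL} introduced \eqref{flow} in hyperbolic space and proved its convergence there.

\begin{rem}
The proof in \cite[\S3.2]{PY} shows that $\max|Dr|^2/\phi^2$ decays, which requires control of the sign of the reaction terms. It discards a positive multiple of $(\phi\phi''-(\phi')^2)(\phi\phi''+3(\phi')^2)$, so as written it also uses $\phi\phi''\geq-3(\phi')^2$, and its decay rate vanishes for $n=1$. We ask the maximum principle only for a \emph{bound} on the gradient, for which the lower order terms are irrelevant. The decay then comes from the Poincar\'e inequality, because $\phi^{n+1}$ solves a heat equation in divergence form.
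\end{rem}

The second result concerns static convexity, a notion due to Brendle and Wang \cite{BW}.

\begin{defn}\label{defn-static}
The space $\N$ is \emph{static} if $(\overline\Delta\phi')\bar g-\overline\nabla^2\phi'+\phi'\overline{Ric}=0$. We call it \emph{admissible} if it is static and
\[
\phi''>0,\qquad 0\leq(\phi')^2-\phi\phi''\leq1.
\]
A hypersurface with metric $g$ and second fundamental form $h$ is \emph{static convex} if
\[
S_{ij}:=h_{ij}-\frac{u\phi''}{\phi\phi'}g_{ij}\geq0,
\]
and \emph{strictly static convex} if $S_{ij}>0$.
\end{defn}

These are the ambient hypotheses of \cite[Theorem 1.11]{PY}. They hold in hyperbolic space, and in the Schwarzschild and anti-de Sitter--Schwarzschild manifolds outside the photon sphere. In an admissible space
\begin{equation}\label{eq-C0}
C_0:=\phi^{n-1}\big(1+\phi\phi''-(\phi')^2\big)
\end{equation}
is a nonnegative constant (see \S\ref{sub-static}). For $R\in[r_0,\bar r)$ we put $\delta_R=\infty$ if $C_0=0$, and otherwise
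\[
\delta_R=\min\Big\{\frac{\phi'(R)^2}{3n\,\phi(R)^2},\ \frac{C_0}{n^2\phi(R)^{n+1}}\Big\}.
\]

\begin{thm}\label{thm-convex}
Let $\N$ be admissible, and let $M_0\subset B(R)$ be graphical and static convex, with
\begin{equation}\label{eq-osc}
\osc_{M_0}\,(\phi'/\phi)^2<\delta_R.
\end{equation}
Then the solution $M_t$ of \eqref{flow} is static convex for all $t\geq0$. It is strictly static convex for all $t>0$, unless $M_t\equiv M_0$ is a slice on which $(\phi')^2-\phi\phi''=0$. For $n\geq2$, only $S(r_0)$ can be such a slice.
\end{thm}

\begin{rem}
In \cite[Theorem 1.11]{PY} the assumption is $|Dr|^2\leq\varepsilon_0\phi^2$ on $M_0$, where, in the given space, $\varepsilon_0$ depends only on $n$ and $R$. This gives $\osc r\leq\pi\sqrt{\varepsilon_0}\,\phi(R)$, and hence \eqref{eq-osc} for small $\varepsilon_0$, since $\phi'/\phi$ is smooth on $[r_0,R]$. So Theorem \ref{thm-convex} contains that result. For $n=1$ the exception has to be worded as above: if $\phi=e^r$, then $S_{ij}=0$ on every slice. The hyperbolic case is due to Hu and Li \cite{HL}. It is quoted in \cite{PY}, and is covered by the proof below.
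\end{rem}

As in \cite[Corollary 1.13]{PY}, the two theorems give weighted geometric inequalities.

\begin{cor}\label{cor-ineq}
Let $\N$ and $M_0$ be as in Theorem \ref{thm-convex}. Let $i\in\{0,1\}$, $n\geq i+2$ and $\alpha\leq1$, and define $r^*$ by $V_\phi^\alpha(B(r^*))=V_\phi^\alpha(\Omega_0)$. Then
\[
A_{i,\phi}(M_0)\geq A_{i,\phi}(S(r^*)),
\]
with equality exactly when $M_0$ is a slice.
\end{cor}

Both theorems are proved on the fixed round sphere, with the unknown $y=1/\phi(r)$. In this variable static convexity reads $D^2y+(y-C_0y^n)\sigma\geq0$, and we prove that it persists by differentiating one scalar equation twice in one direction. This replaces the evolution equations of $h_{ij}$, $u$ and $S_{ij}$ in \cite[\S4]{PY}, together with the computation of the ambient curvature tensor and its covariant derivative.

Several ingredients are not new. The inverse radius is the classical variable for light rays in these spaces; see Gibbons, Warnick and Werner \cite{GWW}. In hyperbolic space the substitution $r\mapsto\phi(r)$ is Gibbons' projection, which takes weighted volume to Euclidean volume and static convexity to convexity \cite{BW,LX,HLWX}. The support function serves as a test function for the gradient in \cite{GLW}. Varying the null vector to gain a term is Andrews' idea \cite{A}; we use it with test functions, as in \cite{BCD,BIS}. The two favourable terms in \eqref{eq-final} below correspond to those found by Pan and Yang, and \S\ref{sec-ineq} is a condensed form of their monotonicity argument.

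In \S\ref{sec-pre} we express the geometry of a graph in terms of $y$. Theorem \ref{thm-main} is proved in \S\ref{sec-long}, using only \S\ref{sub-graph}. Theorem \ref{thm-convex} is proved in \S\ref{sec-convex}, and Corollary \ref{cor-ineq} in \S\ref{sec-ineq}.

\section{Preliminaries}\label{sec-pre}

The operators $D$, $\dv$ and $\Delta$ are those of $(\Sn,\sigma)$. Until \S\ref{sec-ineq}, indices refer to a $\sigma$-orthonormal frame and repeated indices are summed. Subscripts on a function, or after a comma, denote covariant derivatives.

\subsection{Graphical representation by the inverse radius}\label{sub-graph}
Since $\phi'>0$, we can use $y=1/\phi(r)$ as the radial coordinate. Define functions of $y$ by
\[
P=\Big(\frac{\phi'}{\phi}\Big)^2,\qquad
p=\frac12\frac{dP}{dy}=\frac{(\phi')^2-\phi\phi''}{\phi},\qquad
Q=P-yp=\frac{\phi''}{\phi}.
\]
A prime on a function of $y$ means $d/dy$. For the graph of a function $y(\theta)$, put
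\[
W=\sqrt{P+|Dy|^2},\qquad a^{ij}=\delta_{ij}-\frac{y_iy_j}{W^2},\qquad
b_{ij}=y_{ij}+p\,\delta_{ij},\qquad T=a^{ij}b_{ij}.
\]
The matrix $(a^{ij})$ is positive definite, and differentiating $W^2$ gives
\begin{equation}\label{eq-DW}
WW_i=b_{ij}y_j.
\end{equation}

\begin{lem}\label{lem-graph}
On a graph, $u/\phi'=1/W$ and $S_{ij}=b_{ij}/(yW)$. For graphs, the flow \eqref{flow} is equivalent to
\begin{equation}\label{eq-y1}
y_t=\frac{y^2T}{W}+n\Big(\frac{yQ}{W}-yW\Big),
\end{equation}
which can also be written as
\begin{equation}\label{eq-y2}
y_t=\frac{y^2\Delta y-ny|Dy|^2}{W}-\frac{y^2}{W^2}\langle Dy,DW\rangle
=y^{n+2}\dv\Big(\frac{Dy}{y^nW}\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $d\gamma=dr/\phi$ and $\omega=\sqrt{1+|D\gamma|^2}$. The usual formulas for a radial graph \cite{GL} are
\[
g_{ij}=\phi^2(\delta_{ij}+\gamma_i\gamma_j),\qquad u=\frac\phi\omega,\qquad
h_{ij}=\frac{\phi'}{\phi\omega}g_{ij}-\frac\phi\omega\gamma_{ij}.
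\]
From $Dy=-\sqrt P\,D\gamma$ we get $W=\sqrt P\,\omega=\phi'/u$, $g^{ij}=y^2a^{ij}$ and $b_{ij}=-\sqrt P\,\gamma_{ij}+y^2p\,g_{ij}$. Therefore
\[
Wh_{ij}=Qg_{ij}+b_{ij}/y,\qquad WH=nQ+yT,
\]
and the first identity is the formula for $S_{ij}$.

A family of graphs has normal speed $F$ exactly when $\gamma_t=F\omega/\phi$, that is, $y_t=-yWF$. The parametrization $X$ is then recovered uniquely by integrating a time-dependent vector field on $\Sn$. Taking $F=n-H/W$ gives \eqref{eq-y1}. For \eqref{eq-y2}, insert $Q-W^2=-yp-|Dy|^2$ and $T=\Delta y+np-\langle Dy,DW\rangle/W$, which follows from \eqref{eq-DW}.
\end{proof}

\subsection{Static spaces}\label{sub-static}
For the metric \eqref{eq-metric} one has (see \cite{B})
\[
(\overline\Delta\phi')\bar g-\overline\nabla^2\phi'+\phi'\overline{Ric}
=\big[\phi^2\phi'''+(n-2)\phi\phi'\phi''+(n-1)\phi'(1-(\phi')^2)\big]\sigma.
\]
The bracket is $\phi^{2-n}$ times the $r$-derivative of the right side of \eqref{eq-C0}. So $C_0$ is a nonnegative constant if $\N$ is admissible. With $q=C_0y^n$ we then have
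\begin{equation}\label{eq-static}
p=y-q\geq0,\qquad yq'=nq,\qquad Q'=p-yp'=(n-1)q.
\end{equation}

By the Ricci identity on the unit sphere, $c_{ij}=y_{ij}+y\delta_{ij}$ has totally symmetric first derivatives, and the part of $c_{ij,11}-c_{11,ij}$ symmetric in $i,j$ equals $c_{ij}-c_{11}\delta_{ij}$. For $b=c-q\sigma$ these two facts become
\begin{align}
b_{ij,1}&=b_{1i,j}+q'(y_j\delta_{1i}-y_1\delta_{ij}),\label{eq-com1}\\
a^{ij}b_{ij,11}&=a^{ij}\big[b_{11,ij}+(1+q')(b_{ij}-b_{11}\delta_{ij})+q''(y_iy_j-y_1^2\delta_{ij})\big].\label{eq-com2}
\end{align}

\section{Long time existence and exponential convergence}\label{sec-long}

In this section we assume only \eqref{eq-metric}. As in \cite{PY}, we use the classical theory of quasilinear parabolic equations with smooth coefficients on a closed manifold \cite{LSU,Lieb}, in the following form. Smooth initial data have a unique smooth solution on a maximal interval $[0,t_*)$. If $(y,Dy)$ stays in a compact set on which the equation is strictly parabolic, then $t_*=\infty$ and each derivative of $y$ is bounded uniformly in time.

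Let $y_0$ describe $M_0$, and let $I=[\min y_0,\max y_0]$. If $M_0$ touches $S(r_0)$, first extend $P$ smoothly to a neighbourhood of $I$. Equation \eqref{eq-y1} is quasilinear with principal part $y^2W^{-1}a^{ij}y_{ij}$, so it has a maximal solution $y$.

\subsection{$C^0$ estimate}
Constants solve \eqref{eq-y2}. By the comparison principle,
\begin{equation}\label{eq-range}
y(\theta,t)\in I\qquad\text{on }\Sn\times[0,t_*).
\end{equation}

\subsection{$C^1$ estimate}
\begin{prop}\label{prop-C1}
Let $C_1=\max_I|(n-2)yp-(n-1+p')y^2|$. Then on $\Sn\times[0,t_*)$,
\[
W^2\leq\max\Big\{\max_{\Sn}W^2(\cdot,0),\ C_1+\max_IP\Big\}.
\]
\end{prop}

\begin{proof}
Suppose not. Then for some $t_1<t_*$ the maximum of $W$ over $\Sn\times[0,t_1]$ is attained at a point where $t>0$ and $|Dy|^2>C_1$. There $W_t\geq0$, $DW=0$ and $D^2W\leq0$, and $y_{ij}y_j=-py_i$ by \eqref{eq-DW}. Inserting \eqref{eq-y2} in $WW_t=\langle Dy,Dy_t\rangle+py_t$, we find
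\[
W^2W_t=y^2\big(\langle Dy,D\Delta y\rangle+p\Delta y\big)-\frac{y^2}{W}W_{ij}y_iy_j
+2y|Dy|^2\Delta y-n|Dy|^4+nyp|Dy|^2.
\]
Bochner's formula gives
\[
W\Delta W=\langle Dy,D\Delta y\rangle+p\Delta y+|D^2y|^2+(n-1+p')|Dy|^2.
\]
Hence
\[
W^2W_t=y^2Wa^{ij}W_{ij}-\big|\,yD^2y-|Dy|^2\sigma\big|^2+\big(nyp-(n-1+p')y^2\big)|Dy|^2.
\]
The tensor $yD^2y-|Dy|^2\sigma$ has the eigenvector $Dy$ with eigenvalue $-(yp+|Dy|^2)$, so its squared norm is at least $|Dy|^4+2yp|Dy|^2$. Thus $W^2W_t\leq|Dy|^2(C_1-|Dy|^2)<0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
By \eqref{eq-range} and Proposition \ref{prop-C1}, the solution exists for all time with uniformly bounded derivatives, and $y^2/W\geq\lambda$ for a constant $\lambda>0$. By \eqref{eq-y2}, the function $v=y^{-n-1}=\phi^{n+1}$ satisfies
\[
v_t=\dv\Big(\frac{y^2}{W}Dv\Big).
\]
So its mean value $\bar v$ is constant, and the Poincar\'e inequality gives
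\[
\frac{d}{dt}\int_{\Sn}(v-\bar v)^2=-2\int_{\Sn}\frac{y^2}{W}|Dv|^2\leq-2n\lambda\int_{\Sn}(v-\bar v)^2.
\]
Thus $v\to\bar v$ exponentially in $L^2$. The inequality $\|f\|_{H^k}^2\leq C_k\|f\|_{L^2}\|f\|_{H^{2k}}$ and Sobolev embedding give exponential convergence in every $C^k$. Finally,
\[
V_\phi(\Omega_t)=\frac1{n+1}\int_{\Sn}\big(v-\phi(r_0)^{n+1}\big)
\]
does not depend on $t$, and this identifies the limit slice.\qed

\section{Preservation of static convexity}\label{sec-convex}

Now let $\N$ be admissible and $M_0\subset B(R)$. By Lemma \ref{lem-graph}, static convexity means $b\geq0$. The functions $P$ and $yq$ are nondecreasing in $y$, so if $C_0>0$, then \eqref{eq-range} gives
\begin{equation}\label{eq-delta}
3n\,\delta_R\leq P,\qquad n^2\delta_R\leq yq
\end{equation}
along the flow.

\subsection{Evolution of the smallest eigenvalue of $b_{ij}$}
\begin{prop}\label{prop-touch}
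Suppose that $|Dy|^2\leq\delta_R$ on $\Sn\times[0,t_1]$. Then there is a constant $C$ with the following property. Let $\psi$ be a $C^2$ function and let $0<t_0\leq t_1$. If $b-\psi\sigma\geq0$ on $\Sn\times[0,t_0]$ and this tensor has a null vector at $(\theta_0,t_0)$, then at that point
\begin{equation}\label{eq-touch}
\psi_t\geq\frac{y^2}{W}a^{ij}\psi_{ij}-C(|\psi|+|D\psi|).
\end{equation}
\end{prop}

\begin{proof}
Take the null vector to be $e_1$. At $(\theta_0,t_0)$ we have
\[
b_{1i}=\psi\delta_{1i},\qquad b_{11,i}=\psi_i,\qquad\partial_tb_{11}\leq\psi_t.
\]
All relations below are taken at this point and \emph{modulo errors bounded by $C(|\psi|+|D\psi|)$}. Here $C$ may depend on bounds for $y$ and its derivatives on $\Sn\times[0,t_1]$, but not on $\psi$. Thus we may use $b\geq0$, $b_{1i}=0$ and $b_{11,i}=0$.

Put $z=Dy-y_1e_1$ and $\beta=b(z,z)\geq0$. By the definition of $b$, \eqref{eq-com1} and \eqref{eq-DW},
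\begin{equation}\label{eq-null}
y_{i1}=-p\delta_{i1},\qquad b_{1i,1}=q'z_i,\qquad W_1=0,\qquad WW_{11}=q'|z|^2.
\end{equation}

\emph{Step 1: the derivatives of $T$.}
Write $T=\tr b-b(\xi,\xi)$ with $\xi=Dy/W$. By \eqref{eq-null}, $D_1\xi=-pe_1/W$, and the part of $D_1D_1\xi$ orthogonal to $e_1$ is $q'(1-|z|^2/W^2)z/W$. Hence
\[
T_1=a^{ij}b_{ij,1},\qquad
T_{11}=a^{ij}b_{ij,11}+\frac{4pq'|z|^2}{W^2}-\frac{2q'\beta}{W^2}\Big(1-\frac{|z|^2}{W^2}\Big).
\]
Now apply \eqref{eq-com1} and \eqref{eq-com2}. Since $a^{ij}(y_iy_j-y_1^2\delta_{ij})=P|z|^2/W^2-(n-1)y_1^2$ and $p,q',q''\geq0$, we obtain
\begin{align*}
T_1&=a^{ij}b_{1i,j}-(n-1)q'y_1,\\
T_{11}&\geq a^{ij}b_{11,ij}+(1+q')T-(n-1)q''y_1^2-2q'\beta/W^2.
\end{align*}

\emph{Step 2: differentiating the equation.}
We have $\partial_tb_{11}=J(y_t)$, where $J(f)=f_{11}+p'f$. Set
\[
G=y^2a^{ij}b_{11,ij}+4yy_1a^{ij}b_{1i,j}+2y_1^2T.
\]
For the first term of \eqref{eq-y1}, Step 1, \eqref{eq-null} and \eqref{eq-static} give
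\begin{align*}
WJ\Big(\frac{y^2T}{W}\Big)
&=y^2T_{11}+4yy_1T_1+\Big(2y_1^2-2yp+y^2p'-\frac{y^2q'|z|^2}{W^2}\Big)T\\
&\geq G+2yqT-\frac{nyq}{W^2}\big(|z|^2T+2\beta\big)-n(n-1)(n+3)qy_1^2.
\end{align*}
For the second term, \eqref{eq-static} gives $(yQ)''=(n+2)Q'$ and $yp'Q-p(yQ)'=-PQ'$. Since $Q\leq P\leq W^2$,
\begin{align*}
WJ\Big(\frac{yQ}{W}-yW\Big)
&=Q'\big((n+2)y_1^2-P+W^2\big)-nq\Big(1+\frac{Q}{W^2}\Big)|z|^2\\
&\geq(n-1)(n+3)qy_1^2-(n+1)q|z|^2.
\end{align*}
Add $n$ times the second inequality to the first. The terms in $qy_1^2$ cancel, leaving
\begin{equation}\label{eq-step2}
W\psi_t\geq G+2yqT-\frac{nyq}{W^2}\big(|z|^2T+2\beta\big)-n(n+1)q|z|^2.
\end{equation}

\emph{Step 3: the second derivative test.}
Let $a_{ij}=\delta_{ij}+y_iy_j/P$ be the inverse of $a^{ij}$. Given $\tau\geq0$, choose a vector field $E$ with
\[
E=e_1,\qquad yD_jE=y_1e_j-\tau a_{1j}z\qquad\text{at }\theta_0.
\]
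The function $(b-\psi\sigma)(E,E)$ has a minimum at $\theta_0$. Applying $y^2a^{ij}D_iD_j$ to it and using \eqref{eq-null}, we get
\begin{align*}
0&\leq y^2a^{ij}\big[b_{11,ij}-\psi_{ij}+4(D_ib)(e_1,D_jE)+2b(D_iE,D_jE)\big]\\
&=G-y^2a^{ij}\psi_{ij}-4n\tau q|z|^2+2\tau^2a_{11}\beta.
\end{align*}
With \eqref{eq-step2} this yields
\begin{equation}\label{eq-final}
\begin{split}
W\psi_t-y^2a^{ij}\psi_{ij}\geq{}&2yqT+n(4\tau-n-1)q|z|^2\\
&-\frac{nyq}{W^2}\big(|z|^2T+2\beta\big)-2\tau^2a_{11}\beta.
\end{split}
\end{equation}

If $C_0=0$, take $\tau=0$; the right side vanishes. If $C_0>0$, take $\tau=n/2$, so that $4\tau\geq n+1$. The eigenvalues of $(a_{ij})$ are at most $\omega^2=W^2/P$, and $\omega^2\leq4/3$ by \eqref{eq-delta}. So $a_{11}\leq\omega^2$ and $0\leq\beta\leq|z|^2\tr b\leq\omega^2\delta_RT$. By \eqref{eq-delta},
\[
\frac{nyq}{W^2}\big(|z|^2T+2\beta\big)\leq\frac{3n\delta_R}{P}\,yqT\leq yqT,\qquad
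2\tau^2a_{11}\beta\leq n^2\delta_RT\leq yqT.
\]
The right side of \eqref{eq-final} is therefore nonnegative. Restoring the error terms gives \eqref{eq-touch}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-convex}}
Let $\theta_*$ be a minimum point of $y_0$, so that $b\geq p\sigma$ at $(\theta_*,0)$. Suppose first that $p=0$ there. The function $p/y=1-C_0y^{n-1}$ is nonnegative and nonincreasing, so it vanishes on $I$. Then $D^2y_0=b\geq0$, so $y_0$ is constant and $M_0$ is a stationary slice with $(\phi')^2-\phi\phi''=0$. If $n\geq2$, then $p/y$ is strictly decreasing in this case, so the slice is $S(r_0)$. From now on we may assume that $b(\theta_*,0)>0$.

We claim that
\begin{equation}\label{eq-claim}
\text{if $t_1>0$ and $|Dy|^2\leq\delta_R$ on $\Sn\times[0,t_1]$, then $b(\cdot,t_1)>0$.}
\end{equation}
This follows from the usual barrier argument for the strong maximum principle. Given $\theta_1\in\Sn\subset\mathbb R^{n+1}$, take a smooth path $\zeta:[0,t_1]\to\Sn$ from $\theta_*$ to $\theta_1$. Put $f=\langle\theta,\zeta(t)\rangle-1+\rho$ and $f_+=\max\{f,0\}$, with $\rho\in(0,1)$ so small that $b\geq f_+^3\sigma$ at $t=0$. For $K>C$ and $\eta>0$, the $C^2$ function $\psi=e^{-Kt}f_+^3-\eta e^{Kt}$ satisfies
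\[
\psi_t-\frac{y^2}{W}a^{ij}\psi_{ij}+C(|\psi|+|D\psi|)
<e^{-Kt}f_+\big[(C-K)f^2+C_2|f|-C_3|Df|^2\big],
\]
with $C_2,C_3>0$ independent of $K$ and $\eta$. Since $Df\neq0$ on $\{f=0\}$, the bracket is negative in a neighbourhood of this set that does not depend on $K$. Fix $K$ so large that it is negative everywhere. Then \eqref{eq-touch} fails at every point. The tensor $b-\psi\sigma$ is positive at $t=0$, so by Proposition \ref{prop-touch} it stays positive up to $t_1$. Letting $\eta\to0$ gives $b(\theta_1,t_1)\geq e^{-Kt_1}\rho^3\sigma$, which proves \eqref{eq-claim}.

It remains to see that $|Dy|^2<\delta_R$ for all time. Consider a time at which $b\geq0$, and let $\eta>0$. At a maximum point of $W^2+\eta y^2$, \eqref{eq-DW} gives $(b_{ij}+\eta y\delta_{ij})y_j=0$, so $Dy=0$. Letting $\eta\to0$ we get $W^2\leq\max_IP$. Hence at such a time, by \eqref{eq-osc},
\begin{equation}\label{eq-small}
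|Dy|^2\leq\max_IP-\min_IP<\delta_R.
\end{equation}
In particular this holds at $t=0$. If $\max|Dy|^2$ reached $\delta_R$ at a first time $t_1>0$, then $b(\cdot,t_1)>0$ by \eqref{eq-claim}, contradicting \eqref{eq-small}. So \eqref{eq-claim} applies to every $t_1>0$.\qed

\section{Applications to weighted geometric inequalities}\label{sec-ineq}

Here $\nabla$, $\Delta_g$ and all indices refer to the induced metric of $M_t$. Let $H_k$ be the $k$th elementary symmetric function of the principal curvatures. Let $N_k=\partial H_{k+1}/\partial h$ be the Newton tensors, with $N_0=g$ and $N_{-1}=0$. Choose $\Phi(r)$ with $\Phi'=\phi$, and set $w=Q/W>0$ and $\kappa=C_0u\phi^{-n-3}\geq0$. For a hypersurface of an admissible space, the Hessian of $\Phi$ and the Codazzi equation take the standard form (cf.\ \cite{B,BE})
\[
\nabla^2\Phi=\phi'g-uh,\qquad h_{jk,l}-h_{jl,k}=\kappa(\Phi_lg_{jk}-\Phi_kg_{jl}).
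\]
The Codazzi equation gives the first identity below. The second follows from $\nabla u=h\nabla\Phi$ and \eqref{eq-static}:
\begin{equation}\label{eq-div}
\dv_gN_k=(n-k)\kappa N_{k-1}\nabla\Phi,\qquad
\nabla w=\frac{Q}{\phi'}S\nabla\Phi-(n-1)\kappa\nabla\Phi.
\end{equation}

\begin{prop}\label{prop-mono}
Under the assumptions of Corollary \ref{cor-ineq},
\[
\frac{d}{dt}A_{i,\phi}(M_t)\leq-\int_{M_t}\frac{Q}{\phi'}N_i(S\nabla\Phi,\nabla\Phi)\,d\mu\leq0.
\]
\end{prop}

\begin{proof}
The speed is $F=\Delta_g\Phi/\phi'$. Along \eqref{flow},
\[
\partial_t\phi'=w\phi'F,\qquad\partial_td\mu=HF\,d\mu,\qquad
\partial_tH=-\Delta_gF-\big(|h|^2+\overline{Ric}(\nu,\nu)\big)F.
\]
The $(\nu,\nu)$ component of the static equation reads $\Delta_g\phi'+w\phi'H+\phi'\overline{Ric}(\nu,\nu)=0$. Therefore
\[
\frac{d}{dt}A_{i,\phi}(M_t)=(i+1)\int_{M_t}(H_{i+1}+wH_i)\Delta_g\Phi\,d\mu,\qquad i=0,1.
\]

By Theorem \ref{thm-convex}, $S\geq0$ and $h=S+wg>0$. So for $0\leq k<n$ the tensor $N_k$ is positive and commutes with $S$, and the Newton--Maclaurin inequality gives
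\[
H_k\Delta_g\Phi\leq n\phi'H_k-\frac{n(k+1)}{n-k}uH_{k+1}=\frac{n}{n-k}\langle N_k,\nabla^2\Phi\rangle.
\]
Multiply by a function $f\geq0$ and integrate by parts, using \eqref{eq-div}:
\[
\int_{M_t}fH_k\Delta_g\Phi\leq-\frac{n}{n-k}\int_{M_t}N_k(\nabla f,\nabla\Phi)-n\int_{M_t}f\kappa N_{k-1}(\nabla\Phi,\nabla\Phi).
\]
Add the cases $(f,k)=(1,i+1)$ and $(f,k)=(w,i)$, and insert $\nabla w$ from \eqref{eq-div}. The term $\kappa N_i(\nabla\Phi,\nabla\Phi)$ gets the coefficient $\frac{n(n-1)}{n-i}-n\leq0$, and the term with $N_{i-1}$ is nonpositive. Dropping both proves the proposition.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-ineq}]
A slice gives equality, so assume that $M_0$ is not a slice. For small $t>0$, $M_t$ is strictly static convex and is not a slice, so the last inequality in Proposition \ref{prop-mono} is strict. With Theorem \ref{thm-main} we obtain $A_{i,\phi}(M_0)>A_{i,\phi}(S(r_\infty))$.

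As a function of $V_\phi(B(r))$, the quantity $V_\phi^\alpha(B(r))$ has derivative $(\phi')^{\alpha-1}$, and so is concave. Also, $V_\phi^\alpha(\Omega_0)$ is the mean over $\Sn$ of $V_\phi^\alpha(B(r(\theta)))$, and likewise for $V_\phi$. Jensen's inequality gives $V_\phi^\alpha(\Omega_0)\leq V_\phi^\alpha(B(r_\infty))$, that is, $r^*\leq r_\infty$. Since $A_{i,\phi}(S(r))=n^i|\Sn|\phi^{n-i}(\phi')^{i+1}$ increases with $r$, we conclude that $A_{i,\phi}(M_0)>A_{i,\phi}(S(r^*))$.
\end{proof}

\end{document}
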